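\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal U}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\MoensFam}{\mathrm{MoensFam}}
\newcommand{\LexRezk}{\mathrm{LexRezk}}

\title[A short proof of Moens' Theorem]{A short proof of Moens' Theorem
for synthetic $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moens' Theorem identifies the lex fibrations with stable and disjoint internal
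sums over a lex base $B$ with the lex functors out of $B$. Weinberger proved it
for synthetic $(\infty,1)$-categories in Riehl--Shulman's simplicial homotopy
type theory. We give a shorter, self-contained proof of the same statement. The
Beck--Chevalley condition, stability, and disjointness are first merged into one
condition, known from the theory of left exact modalities: a fiber product of
cocartesian arrows is cocartesian. Artin gluings visibly satisfy it. One
application of it shows that the classifying functor is lex, and a second one
recovers the fibration from that functor.
\end{abstract}

\maketitle

\section{Summary and overview}

\subsection{Summary of the results}

A lex functor $F:B\to C$ turns $C$ into a category fibered over $B$, the
\emph{Artin gluing} of $F$, whose fiber at $b$ is the slice $C/Fb$. Moens'
Theorem says which fibrations arise in this way, and that they remember $C$ and
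$F$. Its $(\infty,1)$-categorical form is one of several independent central
results of Weinberger's thesis~\cite[Section~4.3]{Wei22}, and it is the one we
treat here. For a small lex Rezk type $B$, it asserts an equivalence
\[
\MoensFam(B)\;\simeq\;\sum_{C:\LexRezk}(B\to^{\mathrm{lex}}C).
\]
We prove it as Theorem~\ref{thm:moens}, in the same type theory, under the same
hypotheses, and for the same pair of inverse maps.

The proof in~\cite{Wei22} follows Streicher~\cite[Section~15]{Str}. It starts
with a lemma on gap maps and two lists of four equivalent conditions, for
disjointness and for extensivity. It then shows that transport between fibers
induces equivalences on slices, and hence is lex. A further lemma on a
$2\times2$ grid of pullbacks, obtained by factoring both legs of a cospan, gives
left exactness of transport to the terminal fiber. For gluings, the
Beck--Chevalley condition and extensivity are verified separately.

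We replace this development by a single closure property:
\begin{center}
\emph{a fiber product of cocartesian arrows is cocartesian.}
\end{center}
It is equivalent to the three Moens axioms taken together. In a gluing it
reduces to the fact that a fiber product of isomorphisms is an isomorphism. In
the other direction, two gap maps have to be inverted, and the closure property
shows that each is cocartesian as well as vertical. No slice equivalences, no
exactness of transport between general fibers, and no grid of pullbacks are
needed. The two fiberwise round trips of the usual proof are replaced by
contracting one type of squares in two ways.

\subsection{Structure of the text}

Sections~\ref{sec:prelim} and~\ref{sec:bicart} contain standard background. We
include the proofs of all the fibrational facts, so that no lemma
of~\cite{Wei22} or~\cite{Str} is assumed. The argument proper is
Section~\ref{sec:moens}.

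\subsection{Related work}

For $1$-categories the theorem is due to Moens~\cite{Moe82}. Streicher's
notes~\cite{Str} give a full account, and Frey~\cite[Theorem~2.2.12]{Fre13}
states it as a biequivalence. The synthetic version of~\cite{Wei22} was
published in~\cite{Wei24}. Both~\cite{Str} and~\cite{Wei24} also treat functors
that preserve only the terminal object, a variant we do not consider.

The closure property is borrowed from the theory of left exact localizations,
which goes back to Cassidy--H\'ebert--Kelly~\cite{CHK85}.
Anel--Biedermann--Finster--Joyal~\cite{ABFJ22} show that a class of maps which
contains the isomorphisms and is closed under composition, base change, and
diagonals is closed under finite limits. This is the forward direction of
Proposition~\ref{prop:char}, which we reprove.
Lemmas~\ref{lem:lex} and~\ref{lem:square} are analogues of standard properties
of lex modalities, cf.~\cite[Theorem~4.1.8]{ABFJ22} and Rijke--Shulman--Spitters
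\cite[Theorem~3.1]{RSS20}, and their statements also occur
in~\cite[Section~15]{Str}. The square used in the final proof is the familiar
fracture square of a gluing. Our contribution is to derive both directions of
Moens' Theorem directly from the one closure property. We know of no earlier
proof arranged in this way.

\section{Preliminaries on synthetic \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}
\label{sec:prelim}

\subsection{Rezk types and pullbacks}

We work in simplicial homotopy type theory~\cite{RS17} with a univalent universe
$\UU$, and write $X(x,y)$ for $\hom_X(x,y)$. The following basic facts
from~\cite[Sections~5--10]{RS17} and~\cite{BW23} are used freely.
\begin{itemize}
\item Rezk types are closed under pullbacks and under $X\mapsto X^{\Delta^1}$.
In a Rezk type, isomorphisms are the same as identifications.
\item Every function between Rezk types is a functor, and every family of arrows
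is a natural transformation. Likewise, a diagram of hom-types defined uniformly
in its arguments is natural in them.\footnote{This includes the homotopies in
the diagram. Transport along $f:x\to y$ in a covariant family $A$ is the zigzag
$A\,x\xleftarrow{\simeq}\prod_{t:\Delta^1}A(f\,t)\to A\,y$, which is strictly
natural in $A$. The contravariant case is dual.}
\item The Yoneda Lemma: natural maps between representable families correspond
to arrows, and natural equivalences to isomorphisms.
\end{itemize}

Let $X$ be a Rezk type. A point $z:X$ is \emph{terminal} if every $X(w,z)$ is
contractible. A commutative square in $X$ is a \emph{pullback} if every $X(w,-)$
sends it to a pullback of types. Hence the pasting law for pullbacks holds in
$X$. By the Yoneda Lemma, the type of terminal points and the type of pullback
cones over a given cospan are propositions. We call $X$ \emph{lex} if it has a
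terminal point and all pullbacks, and call a functor \emph{lex} if it preserves
them. We abbreviate a cospan $x_1\to x_0\leftarrow x_2$ by $x_\bullet$, and its
pullback by $\lim x_\bullet$.

\begin{lemma}[Cube rule]\label{lem:cube}
Regard a commutative cube of types as a map of squares $S\to T$. Suppose that
$T$ is a pullback, and that so are the two faces joining a pair of parallel
edges of $S$ to their images in $T$. Then $S$ is a pullback.
\end{lemma}

\begin{proof}
Call the two faces $L$ and $R$, where $L$ contains the initial vertex. Pasting
$S$ with $R$ gives the same square as pasting $L$ with $T$, which is a pullback.
Now cancel $R$.
\end{proof}

\subsection{Co-/cartesian families}

Let $B$ be a Rezk type. We only consider families $P:B\to\UU$ whose total type
$E\defeq\sum_{b:B}P\,b$ is Rezk, that is, \emph{isoinner} families. Write
$\pi:E\to B$ for the projection, and $E_u(x,y)$ for the fiber of
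$E(x,y)\to B(\pi x,\pi y)$ over $u$.

\begin{definition}[Co-/cartesian arrows and families]\label{def:cocart}
An arrow $f:x\to y$ in $E$ is \emph{cocartesian} if the left square below is a
pullback for all $w:E$. It is \emph{cartesian} if the right square is a pullback
for all $w:E$.
\[
\begin{tikzcd}
E(y,w)\ar[r,"-\circ f"]\ar[d] & E(x,w)\ar[d] &
E(w,x)\ar[r,"f\circ-"]\ar[d] & E(w,y)\ar[d]\\
B(\pi y,\pi w)\ar[r] & B(\pi x,\pi w) &
B(\pi w,\pi x)\ar[r] & B(\pi w,\pi y)
\end{tikzcd}
\]
It is \emph{vertical} if $\pi f$ is invertible. The family $P$ is
\emph{bicartesian} if every $u:a\to b$ in $B$ has a cocartesian lift $x\to u_!x$
for each $x:P\,a$, and a cartesian lift $u^*y\to y$ for each $y:P\,b$.
\end{definition}

Read fiberwise, these pullback conditions are the unique filling properties used
as definitions in~\cite{Wei22}. In particular, for a bicartesian family we have
natural equivalences
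\begin{equation}\label{eq:adj}
(P\,b)(u_!x,y)\;\simeq\;E_u(x,y)\;\simeq\;(P\,a)(x,u^*y).
\end{equation}

\begin{lemma}[Cocartesian arrows]\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{it:comp} Isomorphisms are cocartesian. If $f:x\to y$ is cocartesian,
then $g:y\to y'$ is cocartesian if and only if $gf$ is.
\item\label{it:iso} A vertical cocartesian arrow is invertible.
\item\label{it:unique} The cocartesian lifts of a given arrow with a given
source form a proposition. The same holds for cartesian lifts with a given
target.
\end{enumerate}
\end{lemma}

\begin{proof}
For an isomorphism, both rows of the defining square are equivalences. The rest
of~(\ref{it:comp}) is the pasting law. In~(\ref{it:iso}) the bottom row is an
equivalence, hence so is the top row, and the Yoneda Lemma applies.
For~(\ref{it:unique}), one lift factors through the other by an arrow of the
fiber. That arrow is invertible by~(\ref{it:comp}) and~(\ref{it:iso}), so it
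identifies the two lifts. The cartesian case is dual.
\end{proof}

\section{Bicartesian families}\label{sec:bicart}

From now on, $B:\UU$ is a lex Rezk type with terminal point $z$.

\subsection{Lex families}

A bicartesian family over $B$ is \emph{lex} if all its fibers are lex. The
definition in~\cite{Wei22} also asks that the functors $u^*$ be lex. This is
automatic, since they are right adjoints by~\eqref{eq:adj}. We write $\zeta_b$
for the terminal point of $P\,b$, and regard $\zeta$ as a section of $\pi$.

\begin{lemma}[Limits in the total type, cf.~{\cite[Section~8]{Str}}]
\label{lem:total}
Let $P$ be a lex bicartesian family over $B$.
\begin{enumerate}
\item\label{it:zeta} The map $\pi:E(x,\zeta_b)\to B(\pi x,b)$ is an equivalence
for all $x$ and $b$. Hence $\zeta:B\to E$ preserves pullbacks.
\item\label{it:pb} The total type $E$ has pullbacks, and $\pi$ preserves them.
\end{enumerate}
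\end{lemma}

\begin{proof}
(\ref{it:zeta}) The fiber over $u$ is $(P\,b)(u_!x,\zeta_b)$, which is
contractible.

(\ref{it:pb}) Given a cospan $x_\bullet$ in $E$, let
$b\defeq\lim\pi x_\bullet$, with legs $u_i:b\to\pi x_i$. Take the cartesian
lifts $y_i\defeq u_i^*x_i\to x_i$. By the universal property of $y_0\to x_0$,
they form a morphism of cospans $y_\bullet\to x_\bullet$ over the cone
$u_\bullet$, with $y_\bullet$ in $P\,b$. Let $y$ be the pullback of $y_\bullet$
in $P\,b$. For $w:E$, the map $E(w,y)\to\lim_i E(w,x_i)$ lies over the
equivalence $B(\pi w,b)\to\lim_i B(\pi w,\pi x_i)$. On the fibers at
$v:\pi w\to b$ it is the composite
\[
E_v(w,y)\longrightarrow\lim\nolimits_i E_v(w,y_i)\longrightarrow
\lim\nolimits_i E_{u_iv}(w,x_i).
\]
The first map is an equivalence because $E_v(w,-)\simeq(P\,b)(v_!w,-)$. The
second is one because the arrows $y_i\to x_i$ are cartesian. So $y$ is a
pullback of $x_\bullet$, and it lies over $\lim\pi x_\bullet$.
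\end{proof}

\subsection{The Artin gluing fibration}

Let $F:B\to C$ be a lex functor into a lex Rezk type $C:\UU$. Its
\emph{Artin gluing} is the family
\[
\gl(F):B\to\UU,\qquad \gl(F)(b)\defeq\sum_{c:C}C(c,Fb).
\]
The total type $G\simeq B\times_C C^{\Delta^1}$ is Rezk. We denote the three
components of $x:G$ by $\pi x:B$, $\sigma x:C$, and $\mu_x:\sigma x\to F\pi x$.
An arrow $x\to y$ consists of $u:\pi x\to\pi y$, $k:\sigma x\to\sigma y$, and a
square witnessing $\mu_y\circ k=Fu\circ\mu_x$. In other words, we have a
pullback, natural in $x$ and $y$:
\begin{equation}\label{eq:hom}
\begin{tikzcd}[column sep=large]
G(x,y)\ar[r,"\sigma"]\ar[d,"\pi"'] & C(\sigma x,\sigma y)\ar[d,"\mu_y\circ-"]\\
B(\pi x,\pi y)\ar[r,"F(-)\circ\mu_x"'] & C(\sigma x,F\pi y)
\end{tikzcd}
\end{equation}

\begin{lemma}[Structure of the gluing]\label{lem:gl}
The family $\gl(F)$ is lex and bicartesian, and $\sigma:G\to C$ preserves
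pullbacks. An arrow $f$ of $G$ is cocartesian if and only if $\sigma f$ is
invertible.
\end{lemma}

\begin{proof}
\emph{Lifts.} Let $f:x\to y$ in $G$. By~\eqref{eq:hom} and the cube rule, each
square in Definition~\ref{def:cocart} is a pullback as soon as the corresponding
square below is one:
\[
\begin{tikzcd}
C(\sigma y,\sigma w)\ar[r]\ar[d] & C(\sigma x,\sigma w)\ar[d] &
C(\sigma w,\sigma x)\ar[r]\ar[d] & C(\sigma w,\sigma y)\ar[d]\\
C(\sigma y,F\pi w)\ar[r] & C(\sigma x,F\pi w) &
C(\sigma w,F\pi x)\ar[r] & C(\sigma w,F\pi y)
\end{tikzcd}
\]
Thus $f$ is cocartesian if $\sigma f$ is invertible, and cartesian if the
naturality square of $\mu$ at $f$ is a pullback in $C$. So $u:a\to b$ has the
cocartesian lifts
\begin{equation}\label{eq:lift}
(u,\id_c):(a,c,m)\longrightarrow(b,c,Fu\circ m),
\end{equation}
and it has cartesian lifts given by pulling back along $Fu$. By uniqueness of
lifts, every cocartesian arrow has the form~\eqref{eq:lift}, so $\sigma$ inverts
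it.

\emph{Limits.} For a cospan $x_\bullet$ in $G$, put
$b\defeq\lim\pi x_\bullet$ and $c\defeq\lim\sigma x_\bullet$. As
$Fb=\lim F\pi x_\bullet$, the transformation $\mu$ induces an arrow
$m:c\to Fb$. Pullbacks of types commute with each other, so~\eqref{eq:hom} gives
\[
\lim\nolimits_i G(w,x_i)\;\simeq\;
B(\pi w,b)\times_{C(\sigma w,Fb)}C(\sigma w,c)\;\simeq\;G(w,(b,c,m)),
\]
naturally in $w$. Hence $G$ has pullbacks, preserved by $\pi$ and $\sigma$. If
$x_\bullet$ lies in the fiber over $a$, then so does its pullback cone. Passing
to the fibers of the hom-types over $\id_a$ shows that it is a pullback there
too. Finally, $(Fa,\id_{Fa})$ is terminal in $\gl(F)(a)$.
\end{proof}

\section{Moens families}\label{sec:moens}

\subsection{Definition and characterization}

\begin{definition}[Moens families, {\cite[Sections~4.2 and~4.3]{Wei22}}]
\label{def:moens}
A lex bicartesian family over $B$ is a \emph{Moens family} if it satisfies the
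following three conditions.
\begin{description}
\item[Beck--Chevalley] Let $g\circ f'=f\circ g'$ be a commutative square in $E$
over a pullback in $B$. If $g$ and $g'$ are cartesian and $f$ is cocartesian,
then $f'$ is cocartesian.
\item[Stability] Every base change of a cocartesian arrow is cocartesian.
\item[Disjointness] The diagonal $\delta_f:x\to x\times_y x$ of a cocartesian
arrow $f:x\to y$ is cocartesian.
\end{description}
We write $\MoensFam(B)$ for the type of Moens families $P:B\to\UU$.
\end{definition}

\begin{proposition}[Characterization of Moens families]\label{prop:char}
A lex bicartesian family is a Moens family if and only if the following holds:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.82\linewidth}{If a morphism of cospans
$f_\bullet:x_\bullet\to y_\bullet$ in $E$ has cocartesian components
$f_1,f_0,f_2$, then the induced arrow $\lim x_\bullet\to\lim y_\bullet$ is
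cocartesian.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Moens $\Rightarrow$ \eqref{eq:star}.} Changing one vertex of the cospan at
a time factors the induced arrow as
\[
x_1\times_{x_0}x_2\longrightarrow x_1\times_{y_0}x_2\longrightarrow
y_1\times_{y_0}x_2\longrightarrow y_1\times_{y_0}y_2 .
\]
The second and third arrows are base changes of $f_1$ and $f_2$. The first is a
base change of $\delta_{f_0}$, because both squares in
\[
\begin{tikzcd}
x_1\times_{x_0}x_2\ar[r]\ar[d] & x_1\ar[r]\ar[d] & x_0\ar[d,"\delta_{f_0}"]\\
x_1\times_{y_0}x_2\ar[r] & x_1\times_{y_0}x_0\ar[r] & x_0\times_{y_0}x_0
\end{tikzcd}
\]
are pullbacks. Indeed, pasting the right square with the pullback square of
first projections gives a square with identities as its columns. Pasting the
left square with the pullback square of second projections gives the square
defining $x_1\times_{x_0}x_2$. By disjointness and stability all three arrows
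are cocartesian, and so is their composite.

\emph{\eqref{eq:star} $\Rightarrow$ Moens.} Let $f:x\to y$ be cocartesian. Its
base change along $y'\to y$ and its diagonal are induced, respectively, by
\begin{align*}
(f,\id,\id)&:(x\to y\leftarrow y')\longrightarrow(y=y\leftarrow y'),\\
(\id,f,\id)&:(x=x=x)\longrightarrow(x\to y\leftarrow x).
\end{align*}
This gives stability and disjointness. A square $S$ as in the Beck--Chevalley
condition is a pullback, by the cube rule for $E(w,S)\to B(\pi w,\pi S)$ and the
parallel edges $g'$, $g$. So that condition is a case of stability.
\end{proof}

\begin{corollary}\label{cor:gl}
The gluing of a lex functor is a Moens family.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gl}, the cocartesian arrows are those inverted by the
pullback-preserving functor $\sigma$. An isomorphism of cospans induces an
isomorphism of pullbacks, so \eqref{eq:star} holds.
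\end{proof}

\subsection{Terminal transport}

Fix a Moens family $P$ and put $C\defeq P\,z$. Since $B(z,z)$ is contractible,
we have $C(c,c')\simeq E(c,c')$ for $c,c':C$, and all these arrows are vertical.
For $x:E$, let $\kappa_x:x\to\omega x$ be the cocartesian lift of $\pi x\to z$.
This defines a functor $\omega:E\to C$, and $\kappa$ is natural. The
\emph{classifying functor} of $P$ is
\[
F_P\defeq\omega\circ\zeta:B\to C .
\]
We now apply \eqref{eq:star} twice.

\begin{lemma}[Left exactness]\label{lem:lex}
The functor $F_P$ is lex.
\end{lemma}

\begin{proof}
The arrow $\kappa_{\zeta_z}$ is vertical and cocartesian, so
$F_Pz\cong\zeta_z$ is terminal in $C$. As $\zeta$ preserves pullbacks, it
remains to show that $\omega$ does.

Let $x\defeq\lim x_\bullet$, and let $g:\omega x\to\lim\omega x_\bullet$ be the
gap map, with both pullbacks formed in $E$. By naturality, $g\circ\kappa_x$ is
the arrow induced by $\kappa:x_\bullet\to\omega x_\bullet$. It is cocartesian by
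\eqref{eq:star}, so $g$ is cocartesian by Lemma~\ref{lem:basic}(\ref{it:comp}).
It is also vertical, because $\lim\omega x_\bullet$ lies over $z\times_z z=z$.
So $g$ is invertible. The image under $\omega$ of the pullback square is
therefore a pullback in $E$, and hence in $C$.
\end{proof}

\begin{lemma}[Extensivity]\label{lem:square}
Consider a commutative square in $E$ with $f$ cocartesian and $m$ vertical:
\[
\begin{tikzcd}
x\ar[r,"k"]\ar[d,"t"'] & y\ar[d,"m"]\\
x'\ar[r,"f"'] & y'
\end{tikzcd}
\]
It is a pullback if and only if $t$ is vertical and $k$ is cocartesian.
\end{lemma}

\begin{proof}
If it is a pullback, then $k$ is cocartesian by stability, and $t$ is vertical
because $\pi$ preserves pullbacks. Conversely, the gap map
$g:x\to x'\times_{y'}y$ is induced by
\[
(\id,f,k):(x'=x'\leftarrow x)\longrightarrow(x'\to y'\leftarrow y),
\]
so it is cocartesian by \eqref{eq:star}. The projection
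$p:x'\times_{y'}y\to x'$ is vertical by the first part, and $pg=t$ is vertical
by assumption. So $g$ is vertical, hence invertible.
\end{proof}

\subsection{Moens' Theorem}

Write $\LexRezk$ for the type of $\UU$-small lex Rezk types, and
$B\to^{\mathrm{lex}}C$ for the type of lex functors.

\begin{theorem}[Moens' Theorem, {\cite[Section~4.3]{Wei22}}]\label{thm:moens}
For every lex Rezk type $B:\UU$, the maps $\Phi(P)\defeq(P\,z,F_P)$ and
$\Psi(C,F)\defeq\gl(F)$ are mutually inverse equivalences
\[
\Phi:\MoensFam(B)\;\simeq\;\sum_{C:\LexRezk}(B\to^{\mathrm{lex}}C):\Psi .
\]
\end{theorem}

\begin{proof}
The maps are well defined by Lemma~\ref{lem:lex} and Corollary~\ref{cor:gl}.
Being Rezk, lex, bicartesian, or Moens is a proposition, so it suffices to
identify the underlying families, types, and functions.

\emph{$\Psi\Phi=\id$.} Let $P$ be a Moens family, and put $C\defeq P\,z$ and
$F\defeq F_P$. For $b:B$, let $Q_b$ be the type of pullback squares in $E$ of
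the form
\[
\begin{tikzcd}
x\ar[r,"k"]\ar[d,"t"'] & c\ar[d,"m"]\\
\zeta_b\ar[r,"\kappa_{\zeta_b}"'] & Fb
\end{tikzcd}
\]
with $c:C$. The bottom row is fixed. The data are $x,t,c,k,m$ and a path
$mk=\kappa_{\zeta_b}t$. We contract $Q_b$ in two ways.

First fix $(c,m)$. The remaining data form the type of pullback cones over
$\zeta_b\to Fb\leftarrow c$, which is contractible. Hence
$Q_b\simeq\sum_{c:C}C(c,Fb)\equiv\gl(F)(b)$.

Next, use Lemma~\ref{lem:square} to replace the proposition that the square is a
pullback by the proposition that $t$ is vertical and $k$ is cocartesian. Fix
$(x,t)$ with $t$ vertical. The pairs $(c,k)$ with $k$ cocartesian are the
cocartesian lifts of the unique arrow $\pi x\to z$, so they form a contractible
type. For such a $k$, the map $-\circ k:C(c,Fb)\to E(x,Fb)$ is an equivalence,
being a base change of the map $B(z,z)\to B(\pi x,z)$ between contractible
types. So $m$ together with the path also ranges over a contractible type. Only
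$(x,t)$ remains, and Lemma~\ref{lem:total}(\ref{it:zeta}) and Rezk completeness
of $B$ give
\[
Q_b\;\simeq\;\sum_{x:E}\;\sum_{t:E(x,\zeta_b)}\mathrm{isIso}(\pi t)
\;\simeq\;\sum_{x:E}(\pi x\cong b)\;\simeq\;\sum_{x:E}(\pi x=b)\;\simeq\;P\,b .
\]
Thus $\prod_{b:B}\big(P\,b\simeq\gl(F)(b)\big)$. Univalence and function
extensionality yield $P=\gl(F)$.

\emph{$\Phi\Psi=\id$.} Let $F:B\to C$ be lex. Since $Fz$ is terminal, the
projection $\sigma:\gl(F)(z)\to C$ is an equivalence. In $\gl(F)$ we have
$\zeta_b=(b,Fb,\id_{Fb})$, and by~\eqref{eq:lift} cocartesian transport does not
change the component in $C$. So $\sigma\circ F_{\gl(F)}=F$. By univalence,
$(\gl(F)(z),F_{\gl(F)})=(C,F)$.
\end{proof}

\section{Conclusion}

Among lex bicartesian families over a lex base, the Artin gluings of lex
functors are exactly those whose cocartesian arrows are closed under fiber
products. Once this condition is isolated, recovering the family from its
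classifying functor takes two applications of it and one of univalence. The
Beck--Chevalley condition is never used as a hypothesis. The whole argument is
internal to the type theory of~\cite{RS17}, so it applies in every model to
which the theorem of~\cite{Wei22} applies.

\end{document}
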